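\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newcommand{\rd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\be{{\bf e}}
\def\cM{\mathcal{M}}

\begin{document}

\title{Break of radial symmetry for interaction energy minimizers via the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shu constructed radial attractive-repulsive potentials, in every dimension $d\ge 2$, whose energy minimizers are all H\"older continuous and not radially symmetric. We give a short proof of this theorem, in which the parallelogram law replaces the computation and estimation of the interaction between spherical shells. The proof uses only the reflection $\bx\mapsto-\bx$, so it shows that no minimizer even has a center of symmetry. It applies to the same potentials, for a range of well widths which is larger than the original one and independent of the dimension.
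\end{abstract}

\section{Introduction}

This paper concerns the symmetry of the measures which minimize
\begin{equation}
	E[\rho] = \frac{1}{2}\int_{\mathbb{R}^d}\int_{\mathbb{R}^d}W(\bx-\by)\rd{\rho(\by)}\rd{\rho(\bx)}
\end{equation}
over the set $\cM(\mathbb{R}^d)$ of Borel probability measures. For the potential $W:\mathbb{R}^d\to\mathbb{R}\cup\{\infty\}$ we always require
\begin{center}
	{\bf (W0)}: $W$ is even, lower-semicontinuous, bounded below and in $L^1_{\rm loc}$.
\end{center}

We recall two general results, on existence and on regularity. They are the only results we use without proof. Neither concerns symmetry, and the original proof in \cite{Shu24} relies on the same sources.

\begin{theorem}[{\cite{SST15}, \cite[Corollary 1.5]{CCP15}}]\label{thm_exist}
	Let $W$ satisfy {\bf (W0)} and have a limit $W_\infty\in\mathbb{R}\cup\{\infty\}$ at infinity, with $\inf E<\frac12W_\infty$. Then $E$ has a minimizer, and every minimizer is compactly supported.
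\end{theorem}

\begin{theorem}[{special case of \cite[Theorem 3.10]{CDM16}}]\label{thm_reg}
	Let $d\ge2$, $d-2<s<d$ and $\alpha>0$. Let $W(\bx)=\alpha|\bx|^{-s}+V(\bx)$, where $V\in C^\infty(\mathbb{R}^d)$ is even, and $V$ and each of its derivatives are bounded. Then every compactly supported minimizer of $E$ has a H\"older continuous density.
\end{theorem}

To match the setting of \cite{CDM16}, one adds a constant to $W$ and multiplies it by a positive constant, which does not change the minimizers. The hypotheses made there on $(-\Delta)^{(d-s)/2}V$ hold because this function is smooth and bounded, with bounded derivatives.

A radial potential need not have any radial minimizer. Rigorous results in this direction include the following.
\begin{itemize}
	\item For mild repulsion, minimizers have finite support \cite{CFP17}, and for a range of power laws they sit on the vertices of a regular simplex \cite{LM21,DLM23}. For certain continuous potentials in the plane, \cite[Lemma 3.9]{CPT23} confines them to three clusters. Simplex-shaped clusters persist when a small diffusion term is added to the power-law energy \cite{LS26}.
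	\item For Riesz repulsion and a large attractive power, \cite{BCHC20} obtained asymmetry in high dimensions, by passing to a limit in which the attraction becomes a constraint on the diameter.
	\item In every dimension $d\ge2$, Shu \cite[Theorem 4.2]{Shu24} gave explicit radial potentials, smooth away from the origin, with short-range repulsion and long-range attraction, whose minimizers are all H\"older continuous and not radial.
\end{itemize}

Our purpose is to give a simpler proof of the last result. Apart from a small Riesz term, Shu's potential is $0$ at distances below $1-\epsilon$, has a well of depth $1$ between $1-\epsilon$ and $1+\epsilon$, and then rises steeply. The proof in \cite{Shu24} discards this steep wall. It decomposes a radial measure into spheres, computes the distribution of distances between two spheres, estimates the resulting kernel separately for $d=2$ and $d\ge3$, and returns to the actual potential by a comparison theorem. If the wall is kept, these steps can be replaced by two observations.
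\begin{itemize}
	\item The wall forces a measure which is invariant under $\bx\mapsto-\bx$, and has low energy, to put nearly all its mass in $B(0;\frac{1-\epsilon}{\sqrt2})$.
	\item For $\bx,\by$ in this ball, at most one of $|\bx-\by|$ and $|\bx+\by|$ reaches the well.
\end{itemize}
Thus at most about one half of the pairs lie in the well, while three clusters on a unit triangle achieve two thirds.

The outcome is Theorem \ref{thm_main}, which gives all the conclusions of \cite[Theorem 4.2]{Shu24} for every $\epsilon<3-2\sqrt2\approx0.17$, and excludes central symmetry as well. The original statement is for $\epsilon<\epsilon_0$, where $\epsilon_0=(\frac{5\pi}{44\sqrt2})^2<0.07$ if $d=2$, and $\epsilon_0=\frac{(d-1)|S^{d-1}|}{32d|S^{d-2}|}<\frac1{16}$ if $d\ge3$. It is therefore recovered in full. Since we use the wall, we do not recover the intermediate results \cite[Theorems 3.3 and 4.1]{Shu24}, which allow potentials without one.

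The potential and the convexity argument for its shape are from \cite{Shu24}. So is the plan of bounding the energy of symmetric measures by a quadratic in the mass outside a ball, and beating this bound with a thickened simplex. That steep attraction acts as a diameter constraint is the idea behind \cite{BCHC20,LM21}. Our contribution is the reflection argument of Section 2. Section 3 applies it to Shu's potential.

\section{Energy for centrally symmetric measures}

We call $\rho\in\cM(\mathbb{R}^d)$ \emph{centrally symmetric} if some translate of it is invariant under $\bx\mapsto-\bx$. A measure which is radially symmetric about any point has this property.

\begin{lemma}\label{lem_sym}
	Let $0<a<b<\sqrt2\,a$. There is a constant $C=C(d,a,b)$ such that, if $W$ satisfies {\bf (W0)} and
	\begin{equation}\label{wall}
		W(\bx)\ge-\chi_{|\bx|\ge a}+M\chi_{|\bx|>b},\quad\forall\bx\in\mathbb{R}^d
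	\end{equation}
	for some $M>0$, then $E[\rho]\ge-\frac14-\frac CM$ for every centrally symmetric $\rho\in\cM(\mathbb{R}^d)$.
\end{lemma}

\begin{proof}
	By translation, we may take the center of symmetry to be $0$. Denote
	\[
		P=\rho\otimes\rho,\qquad\Omega=\{\bx:|\bx|\ge a/\sqrt2\},\qquad m=\rho(\Omega)\,.
	\]
	The sets $A_\pm=\{(\bx,\by):|\bx\pm\by|\ge a\}$ have the same $P$-measure by symmetry. If neither $\bx$ nor $\by$ is in $\Omega$, then
	\[
		|\bx+\by|^2+|\bx-\by|^2=2|\bx|^2+2|\by|^2<2a^2\,,
	\]
	and so $(\bx,\by)\notin A_+\cap A_-$. Hence $P(A_+\cap A_-)\le2m$, and
	\begin{equation}\label{near}
		P(|\bx-\by|\ge a)=\frac{P(A_+\cup A_-)+P(A_+\cap A_-)}{2}\le\frac12+m\,.
	\end{equation}

	Since $b/2<a/\sqrt2$, the open half-spaces $\{\bx:\bx\cdot\be>b/2\}$ with $|\be|=1$ cover the sphere $\partial\Omega$. By compactness, $N=N(d,a,b)$ of them cover $\partial\Omega$, and hence all of $\Omega$. One of these, say $H$, has $\rho(H)\ge m/N$, and $\rho(-H)=\rho(H)$ by symmetry. Every point of $H$ is at distance more than $b$ from every point of $-H$, so
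	\begin{equation}\label{far}
		P(|\bx-\by|>b)\ge\frac{m^2}{N^2}\,.
	\end{equation}
	Now \eqref{wall}, \eqref{near} and \eqref{far} give
	\[
		2E[\rho]\ge-\frac12-m+\frac{M}{N^2}m^2\ge-\frac12-\frac{N^2}{4M}\,,
	\]
	and we take $C=N^2/8$.
\end{proof}

The lemma fails for $b\ge\sqrt2\,a$. If $W$ equals the right-hand side of \eqref{wall}, four equal masses on a square of side $a$ then have energy $-\frac38$ for every $M$.

\section{Break of symmetry for Shu's potentials}

Let $\phi$ be the smooth function on $\mathbb{R}$ which is $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, and whose derivative on $(-1,1)$ is a constant multiple of $\exp(-\frac1{1-x^2})$. It is strictly increasing on $[-1,1]$ and convex on $(-\infty,0]$. For $\alpha>0$ and $0<\beta<\epsilon$, define $W(0)=\infty$ and
\begin{equation}\label{W}
	W(\bx)=w(r)=\alpha g(r)+h(r),\qquad r=|\bx|>0\,,
\end{equation}
where
\begin{equation}\begin{split}
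	g(r)&=r^{-s}\big(1-\phi(4r-7)\big)\,,\\
	h(r)&=-\phi\Big(\frac{r-(1-\epsilon+\beta/2)}{\beta/2}\Big)+\frac{\phi(r-(2+\epsilon-\beta))}{\phi(-1+\beta)}\,.
\end{split}\end{equation}
The first term of $h$ falls from $0$ to $-1$ on $[1-\epsilon,1-\epsilon+\beta]$. The second rises from $0$ to $1/\phi(-1+\beta)$ on $[1+\epsilon-\beta,3+\epsilon-\beta]$. Each is constant on either side of its interval, so \eqref{W} is exactly the potential defined piecewise in \cite[Theorem 4.2]{Shu24}. Note also that $g\ge0$, with $g(r)=r^{-s}$ for $r\le\frac32$ and $g(r)=0$ for $r\ge2$.

\begin{theorem}\label{thm_main}
	Let $d\ge2$, $d-2<s<d$ and $0<\epsilon<3-2\sqrt2$. For all sufficiently small $\alpha,\beta>0$, the radial potential \eqref{W} has the following properties.
	\begin{enumerate}
		\item[(i)] It is smooth on $\mathbb{R}^d\backslash\{0\}$, and there is $r_0>0$ such that $w'<0$ on $(0,r_0)$ and $w'\ge0$ on $(r_0,\infty)$.
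		\item[(ii)] No minimizer of $E$ is centrally symmetric. In particular, none is radially symmetric.
		\item[(iii)] The assumptions of Theorem \ref{thm_exist} hold, so minimizers exist. Each of them is a H\"older continuous function.
	\end{enumerate}
\end{theorem}

\begin{proof}
	Take $\beta\le\epsilon/2$ and denote $r_1=1+\epsilon-\beta\in(1,\frac32)$. The function $h$ is convex on $[r_1,2]$, with $h(r_1)=-1$ and $h(r_1+\beta)=h(1+\epsilon)=0$. Therefore
	\begin{equation}\label{steep}
		h'\ge\frac1\beta\quad\text{on }[1+\epsilon,2]\,.
	\end{equation}

	(i) Smoothness is clear from the formula. On $(0,r_1]$ we have $g'<0$ and $h'\le0$, so $w'<0$. On $[r_1,\frac32]$ we have $w''\ge\alpha g''>0$. On $[\frac32,2]$, \eqref{steep} gives $w'>0$ as soon as $\alpha\beta\max_{[3/2,2]}|g'|<1$. On $[2,\infty)$ we have $w'=h'\ge0$. We may thus take $r_0$ to be the unique zero of $w'$ in $(r_1,\frac32)$.

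	(ii) Put $a=1-\epsilon$. The assumption on $\epsilon$ says that $1+\epsilon<\sqrt2\,a$, so we can fix $b\in(1+\epsilon,\sqrt2\,a)$, independently of $\alpha,\beta$. We have $h=0$ on $(0,a]$ and $h\ge-1$ everywhere. By \eqref{steep} and monotonicity, $h\ge M:=(b-1-\epsilon)/\beta$ on $[b,\infty)$. As $g\ge0$, this proves \eqref{wall}, and Lemma \ref{lem_sym} yields
	\begin{equation}\label{lower}
		E[\rho]\ge-\frac14-\frac{C\beta}{b-1-\epsilon}\quad\text{for every centrally symmetric }\rho\,.
	\end{equation}

	Let $\rho_*$ be the uniform probability measure on three balls of radius $\epsilon/4$, centered at the vertices of an equilateral triangle of side $1$. Two points of the same ball are at distance at most $\epsilon/2$, where $h=0$. Two points of different balls are at a distance in $[1-\frac\epsilon2,1+\frac\epsilon2]$, where $h=-1$. The second case has probability $\frac23$, so
	\begin{equation}\label{upper}
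		E[\rho_*]=-\frac13+\frac\alpha2\int_{\mathbb{R}^d}\int_{\mathbb{R}^d}|\bx-\by|^{-s}\rd{\rho_*(\by)}\rd{\rho_*(\bx)}\,.
	\end{equation}
	The integral is finite because $s<d$, and it does not depend on $\alpha,\beta$. For small $\alpha,\beta$, the value \eqref{upper} is strictly below the bound \eqref{lower}, which proves (ii).

	(iii) Condition {\bf (W0)} holds since $0<s<d$. Also $W_\infty=-1+1/\phi(-1+\beta)>0$, while $E[\rho_*]<0$. By Theorem \ref{thm_exist}, minimizers exist and are compactly supported. The function
	\[
		V(\bx)=W(\bx)-\alpha|\bx|^{-s}=h(r)-\alpha r^{-s}\phi(4r-7)
	\]
	vanishes near the origin, is smooth, and equals $W_\infty-\alpha r^{-s}$ for $r\ge4$. Hence $V$ and each of its derivatives are bounded, and Theorem \ref{thm_reg} gives the H\"older continuity.
\end{proof}

\begin{thebibliography}{BCHC20}

\bibitem[BCHC20]{BCHC20}
A.~Burchard, R.~Choksi, and E.~Hess-Childs.
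On the strong attraction limit for a class of nonlocal interaction energies.
{\em Nonlinear Anal.}, 198:111844, 2020.

\bibitem[CCP15]{CCP15}
J.~A. Ca\~nizo, J.~A. Carrillo, and F.~S. Patacchini.
Existence of compactly supported global minimisers for the interaction energy.
{\em Arch. Ration. Mech. Anal.}, 217:1197--1217, 2015.

\bibitem[CDM16]{CDM16}
J.~A. Carrillo, M.~G. Delgadino, and A.~Mellet.
Regularity of local minimizers of the interaction energy via obstacle problems.
{\em Comm. Math. Phys.}, 343:747--781, 2016.

\bibitem[CFP17]{CFP17}
J.~A. Carrillo, A.~Figalli, and F.~S. Patacchini.
Geometry of minimizers for the interaction energy with mildly repulsive potentials.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 34:1299--1308, 2017.

\bibitem[CPT23]{CPT23}
D.~Carazzato, A.~Pratelli, and I.~Topaloglu.
On the existence of minimizing sets for a weakly-repulsive non-local energy.
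arXiv:2307.01830, 2023.

\bibitem[DLM23]{DLM23}
C.~Davies, T.~Lim, and R.~J. McCann.
Classifying minimum energy states for interacting particles: regular simplices.
{\em Comm. Math. Phys.}, 399:577--598, 2023.

\bibitem[LM21]{LM21}
T.~Lim and R.~J. McCann.
Isodiametry, variance, and regular simplices from particle interactions.
{\em Arch. Ration. Mech. Anal.}, 241:553--576, 2021.

\bibitem[LS26]{LS26}
T.~Lim and G.~Seo.
Uniqueness and shape of simplex ground states for aggregation--diffusion energies with mild repulsion.
arXiv:2611.02890, 2026.

\bibitem[Shu24]{Shu24}
R.~Shu.
Break of radial symmetry for a class of attractive-repulsive interaction energy minimizers.
arXiv:2412.20248, 2024.

\bibitem[SST15]{SST15}
R.~Simione, D.~Slep\v{c}ev, and I.~Topaloglu.
Existence of ground states of nonlocal-interaction energies.
{\em J. Stat. Phys.}, 159:972--986, 2015.

\end{thebibliography}

\end{document}
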